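\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\kl}[2]{\operatorname{D}(#1\,\|\,#2)}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\bY}{\mathbf Y}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The All-or-Nothing Phenomenon Follows from\\ Sparsity and Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the estimation of a hidden $k$-element subset $S$ of $[p]$ from independent samples. We assume only that the model is invariant under relabeling of $[p]$ and that its likelihood ratios satisfy a uniform integrability condition. We prove that \emph{every} such model exhibits the all-or-nothing phenomenon, for all $k=o(p)$, at the sample size $\log\binom pk/I(S;Y_1)$. We also compute the mutual information of these models under an arbitrary prior.

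Both results follow from an inverse theorem for general statistical experiments with bounded likelihood ratios. The information in $n$ samples is always at most the length of the best two-part code. We show that this bound is sharp to leading order for every prior, unless the model has a low-dimensional linear projection containing exponentially many separated points, in which case it is not sharp for some prior. In the absence of this single obstruction, the all-or-nothing phenomenon is equivalent to a strong data processing inequality for one sample.
\end{abstract}

\section{Introduction}

In many high-dimensional problems a hidden signal is learned gradually. In the spiked matrix model, for instance, the correlation of the top eigenvector with the spike grows continuously from zero past a critical signal strength \cite{BBP05}. Sparse problems often behave differently. Their minimum mean squared error (MMSE) stays at its trivial value up to a critical amount of data and then drops to zero. This is the \emph{all-or-nothing phenomenon}.

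The phenomenon was discovered in sparse linear regression \cite{GZ17,RXZ19}. It was then found in sparse PCA \cite{BMR20}, group testing \cite{TAS20}, generalized linear models \cite{LBM20} and planted subgraphs \cite{MNSSZ23}. Niles-Weed and Zadik \cite{NZ20} looked for its underlying cause. They gave a sufficient overlap condition for Gaussian additive models, used it to settle sparse tensor PCA, and asked whether one framework could also cover regression, group testing and generalized linear models.

In all of these sampling models the threshold has the same form: the entropy of the signal divided by the information in one sample. Yet the proofs rely on how the observations are generated, through Gaussian noise, a noiseless channel, or a design with independent columns. We show that none of this structure is needed.

\subsection{Contribution}

We work with an arbitrary finite family of distributions and an arbitrary prior on it.
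\begin{itemize}
\item For bounded likelihood ratios, we characterize the families in which the mutual information of $n$ samples equals its two-part coding bound for all priors (Theorem~\ref{thm:thin}). If the information is of order $L$, the only obstruction is a linear projection of dimension $O(L)$ in which the family has $e^{\Omega(L)}$ separated points. The same holds for Gaussian additive models.
\item For families without this obstruction, we obtain a necessary and sufficient condition for the all-or-nothing phenomenon (Corollaries~\ref{cor:sdpi} and~\ref{cor:gauss}).
\item We show that a sparse, permutation-invariant model never has this obstruction. This gives an explicit formula for the mutual information under any prior on supports (Theorem~\ref{thm:formula}). Under the uniform prior it gives the all-or-nothing phenomenon for every such model and every $k=o(p)$, subject only to a tail condition that cannot be dropped (Theorem~\ref{thm:aon}).
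\end{itemize}

The two general theorems are proved in Sections~\ref{sec:var} and~\ref{sec:thin}, and the applications in the appendix.

\subsection{Comparison with previous work}

\paragraph{\cite{NZ20} and \cite{NZ21}}
The first paper treats Gaussian noise by a conditional second moment method. The second shows that ``all'' implies ``nothing'' for noiseless discrete channels, and proves ``all'' by a union bound. The overlap conditions in both are sufficient conditions. For example, \cite{NZ21} leaves open Bernoulli group testing when a test is negative with probability $q>1/2$. Theorem~\ref{thm:aon} covers the applications in both papers as well as this case. Like them, we pass from information to estimation error by concavity.

\paragraph{\cite{RXZ19}, \cite{LBM20} and \cite{SC17}}
The results of \cite{RXZ19} on regression require $k\le p^{1/2-\ep}$, and those of \cite{LBM20} on generalized linear models require $k\gg p^{8/9}$. We cover all $k=o(p)$, though not the diverging signal-to-noise ratios allowed in \cite{RXZ19}. Scarlett and Cevher \cite{SC17} give general bounds for support recovery by conditioning on subsets of the support, and the same subsets appear in Theorem~\ref{thm:formula}. They assume a design with independent entries and a response that depends only on the relevant columns. Our samples need not consist of a design and a response at all.

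\paragraph{\cite{MNSSZ23}, \cite{LPRZ25} and \cite{HL26}}
These papers relate the recovery of a planted graph, observed through independent edges, to first moment thresholds of its subgraphs. Theorem~\ref{thm:formula} is a formula of the same kind for arbitrary priors and symmetric observations. It does not contain their results on Bernoulli edge noise.

\paragraph{\cite{BC91}, \cite{YB99}, \cite{HO97} and \cite{Zad26}}
Our upper bound is a form of the index of resolvability \cite{BC91} and of the Yang--Barron bound \cite{YB99}. It is also the information bottleneck objective \cite{TPB99}. General lower bounds through metric entropy \cite{HO97} or rate-distortion theory \cite{Zad26} lose constant factors, so they cannot locate a sharp threshold. Theorem~\ref{thm:thin} determines when no factor is lost. It is an inverse theorem in the spirit of Friedgut's criterion for sharp thresholds \cite{Fri99}.

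\section{Main Results}

\subsection{General framework: experiments with independent samples}

An \emph{experiment} is a finite family $(P_\theta)_{\theta\in\Theta}$ of distributions on a standard Borel space, with densities $f_\theta$ relative to a probability measure $\mu$. We draw $\theta$ from a prior $\pi$ and observe independent samples $Y^n=(Y_1,\dots,Y_n)$ from $P_\theta$. Everything depends on an index $N\to\infty$, which we suppress.

For any random variable $W$ defined jointly with $\theta$, let
\[
\hat f(W)=\E[f_\theta\mid W],\qquad r(W)=\E\,\kl{f_\theta}{\hat f(W)}.
\]
Thus $r(W)$ is the Bayes risk of predicting a fresh sample $Y$ from $W$, and it equals $I(\theta;Y\mid W)$. Put
\[
I(n)=I(\theta;Y^n),\qquad R(n)=r(Y^n)=I(n+1)-I(n).
\]
The sequence $R(n)$ is nonincreasing. The \emph{two-part bound} is
\begin{equation}\label{eq:J}
J(n)=\inf_U\big\{I(\theta;U)+n\,r(U)\big\},
\end{equation}
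where $U$ ranges over random variables that are independent of the samples given $\theta$. One pays for a description $U$ of the parameter, and then pays for each sample separately. The chain rule gives
\begin{equation}\label{eq:chain}
I(n)=I(\theta;U)+\sum_{j=0}^{n-1}r(U,Y^j)-I(\theta;U\mid Y^n),
\end{equation}
so $I(n)\le J(n)$ always.

We fix a sample size $n$ and an information scale $L\to\infty$ with $L=O(n)$.

\begin{definition}\label{def:tame}
Let $x_\theta=\sqrt{n/L}\,(f_\theta-1)$. The experiment is \emph{bounded} if there is a constant $B$ such that $1/B\le f_\theta\le B$ and $\|x_\theta\|_{L^2(\mu)}\le B$ for all $\theta$. It is \emph{tame} if
\[
\max_\theta\kl{P_\theta}{\mu}=O(L/n)
\quad\text{and}\quad
\lim_{b\to\infty}\limsup_{N\to\infty}\ \frac nL\max_\theta\int_{f_\theta>b}f_\theta\log f_\theta\,d\mu=0.
\]
\end{definition}

Bounded experiments are tame. Both notions allow weak samples, for which $n\gg L$, and both are unaffected by changing $n$ by a constant factor.

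\subsection{Main results: when the two-part bound is sharp}

Our first result concerns a given prior. Call $n$ a \emph{continuity point} if
\[
\omega(\delta):=\limsup_{N\to\infty}\frac nL\Big[R(\lfloor(1-\delta)n\rfloor)-R(\lceil(1+\delta)n\rceil)\Big]\longrightarrow0\quad\text{as }\delta\to0.
\]
Let $m=m(Y^n)=\E[x_\theta\mid Y^n]$ be the Bayes estimator. Its error is a sum of squared bias and the variance
\[
v=\E\big\|m-\E[m\mid\theta]\big\|^2.
\]

\begin{theorem}\label{thm:var}
Let the experiment be bounded and let $n$ be a continuity point. Then $I(n)=J(n)+o(L)$ if and only if $v\to0$.
\end{theorem}

The next definition names the geometric property that forces the variance to vanish.

\begin{definition}
A sequence of subsets $T$ of Hilbert spaces is \emph{thin at scale $L$} if the following holds for all fixed $K,\ep>0$. Uniformly over orthogonal projections $\Pi$ of rank at most $KL$, every $\ep$-separated subset of $\Pi T$ has $e^{o(L)}$ elements.
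\end{definition}

An orthonormal set of any size is thin. The cube $\{\pm p^{-1/2}\}^p$ is not thin at scale $p$. Neither is the set of matrices $xx^\top$ with $x$ in this cube, as one sees by fixing half of the coordinates of $x$.

\begin{theorem}\label{thm:thin}
For a bounded experiment, the following are equivalent.
\begin{enumerate}
\item[(a)] The set $\{x_\theta\}\subset L^2(\mu)$ is thin at scale $L$.
\item[(b)] For every sequence of priors and every $\beta>0$, we have $I(\lfloor\beta n\rfloor)=J(\lfloor\beta n\rfloor)+o(L)$.
\end{enumerate}
\end{theorem}

Since $I$ is concave, (b) also determines the limiting risk wherever the limit of $J(\lfloor\beta n\rfloor)/L$ is differentiable in $\beta$. In particular, it decides whether the risk is a step function.

\begin{corollary}\label{cor:sdpi}
Let $L=H(\theta)$, $n^*=H(\theta)/I(\theta;Y_1)$ and $n=\lfloor n^*\rfloor$. Suppose that the experiment is bounded and $\{x_\theta\}$ is thin. Then $R(\lfloor\beta n^*\rfloor)/R(0)$ tends to $1$ for all $\beta<1$ and to $0$ for all $\beta>1$ if and only if
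\[
\frac{I(U;Y_1)}{I(\theta;Y_1)}\le\frac{I(U;\theta)}{H(\theta)}+o(1)\qquad\text{uniformly over $U$ as in \eqref{eq:J}.}
\]
\end{corollary}

The Gaussian additive model of \cite{NZ20} is a limiting case.

\begin{corollary}\label{cor:gauss}
Let $T$ be a finite subset of a Euclidean unit ball and let $Z$ be standard Gaussian. Then $T$ is thin at scale $L$ if and only if, for all laws of $X$ on $T$ and all $\lambda=\beta L$ with $\beta>0$ fixed,
\[
I(X;\sqrt\lambda X+Z)=\inf_U\Big\{I(X;U)+\frac\lambda2\,\E\|X-\E[X\mid U]\|^2\Big\}+o(L).
\]
If $X$ is uniform on a set of $M$ unit vectors that is thin at scale $\log M$, then the MMSE drops from $1$ to $0$ at $\lambda=2\log M$ if and only if $I(X;U)\ge(\E\|\E[X\mid U]\|^2-o(1))\log M$ uniformly in $U$.
\end{corollary}

\subsection{Application: sparse symmetric models}\label{sec:app}

Fix a finite alphabet $\cA$ not containing $0$. Let $\Theta$ be the set of vectors in $(\cA\cup\{0\})^p$ with exactly $k$ nonzero entries. The experiment is \emph{symmetric} if the permutations $\sigma$ of $[p]$ act on the sample space, preserving $\mu$ and sending $P_\theta$ to $P_{\sigma\theta}$. No symmetry is asked of the prior.

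\begin{proposition}\label{prop:thin}
If $k=o(p)$ and $k=o(L)$, then $\{x_\theta\}$ is thin at scale $L$ in every bounded symmetric experiment.
\end{proposition}

In the \emph{binary} case $|\cA|=1$ we identify $\theta$ with its support $S$. For $A\subset[p]$ with $|A|\le k$, let $\pi[A]=\pi(\{S:S\supset A\})$, and let $P_A$ be the uniform average of $P_S$ over all $k$-sets $S\supset A$.

\begin{theorem}\label{thm:formula}
Consider a tame symmetric experiment with $k=o(p)$ and $k=o(L)$. For every sequence of priors, $I(n)=J(n)+o(L)$. In the binary case,
\begin{equation}\label{eq:formula}
I(n)=\E_{S\sim\pi}\min_{A\subset S}\Big\{\log\frac1{\pi[A]}+n\,\kl{P_S}{P_A}\Big\}+o(L).
\end{equation}
\end{theorem}

For the uniform prior, the minimum turns out to be attained, up to $o(L)$, at $A=\emptyset$ or $A=S$. This leads to the result in the title.

\begin{theorem}\label{thm:aon}
Consider a binary symmetric experiment with $k=o(p)$ and $S$ uniform. Let $\varphi=I(S;Y_1)>0$, and assume that
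\begin{equation}\label{eq:tame}
\kl{P_S}{\mu}=O(\varphi),\qquad
\lim_{b\to\infty}\limsup_{N\to\infty}\frac1\varphi\int_{f_S>b}f_S\log f_S\,d\mu=0.
\end{equation}
Let $X=\mathbf 1_S/\sqrt k$ and $n^*=\varphi^{-1}\log\binom pk$. Then
\[
\lim_{N\to\infty}\E\big\|X-\E[X\mid Y^{\lfloor\beta n^*\rfloor}]\big\|^2=
\begin{cases}1&\text{if }0<\beta<1,\\ 0&\text{if }\beta>1.\end{cases}
\]
\end{theorem}

Some tail condition is necessary. If $P_S$ is uniform on $S$ and $k\to\infty$, then $n^*\sim k$ and the limit is $e^{-\beta}$. A similar example appears in \cite{HL26}.

The following models satisfy \eqref{eq:tame} for all $k=o(p)$, as we verify in the appendix. The channels and the parameters $d,\rho,q$ are fixed, and the limit of $\varphi$ is assumed positive and finite.

\begin{center}\small
\begin{tabular}{lll}
\hline
Model & One sample & $\lim\varphi$\\ \hline
Tensor PCA (SNR $\lambda=n$) & $X^{\otimes d}+Z$ & $1/2$\\
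Spiked covariance & $\mathcal N(0,\mathrm{Id}+\rho XX^\top)$ & $(\rho-\log(1+\rho))/2$\\
Generalized linear model & $a\sim\mathcal N(0,\mathrm{Id})$, $y\sim P_{\rm out}(\cdot\mid\langle a,X\rangle)$ & $I(\langle a,X\rangle;y)$\\
Bernoulli group testing & a pool, and $y\sim P_{\rm out}(\cdot\mid\chi)$ & $I(\chi;y)$\\ \hline
\end{tabular}
\end{center}

Here $\chi$ indicates that the pool meets $S$, and $q=\mathbb P(\chi=0)\in(0,1)$. The theorem also applies without any independence. Let $a$ be any exchangeable covariate vector, and let $y$ take values in a fixed finite set, with a law that depends on $(a,S)$ in any permutation-invariant way. Taking $\mu=\mathrm{Law}(a)\otimes\mathrm{Unif}$ shows that \eqref{eq:tame} holds whenever $\varphi$ is bounded away from zero.

For tensor PCA with an arbitrary prior on supports, $k=o(p)$ and $\lambda\gg k$, formula \eqref{eq:formula} becomes
\begin{equation}\label{eq:tensor}
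I(S;\sqrt\lambda X^{\otimes d}+Z)=\E\min_{A\subset S}\Big\{\log\frac1{\pi[A]}+\frac\lambda2\Big(1-\frac{|A|^d}{k^d}\Big)\Big\}+o(\lambda).
\end{equation}
So if $\pi$ is uniform on any family of $M$ supports with $\log M\gg k$, the all-or-nothing phenomenon holds at $\lambda=2\log M$ \emph{if and only if} $\E\max_{A\subset S}\{(|A|/k)^d\log M+\log\pi[A]\}=o(\log M)$.

\section{Proof of Theorem \ref{thm:var}}\label{sec:var}

Throughout, $C$ denotes a constant depending only on $B$. Write $\bY=Y^n$ and $\hat x(W)=\E[x_\theta\mid W]$. For densities $f,g$ with values in $[1/B,B]$, Taylor's theorem gives
\begin{equation}\label{eq:compare}
\frac1{2B}\|f-g\|^2\le\kl fg\le\frac B2\|f-g\|^2.
\end{equation}
In particular $R(0)\le CL/n$. Since $r(W)-r(W,W')=\E\,\kl{\hat f(W,W')}{\hat f(W)}$, we also have
\begin{equation}\label{eq:pyth}
\frac1{2B}\E\|\hat x(W,W')-\hat x(W)\|^2\le\frac nL\big[r(W)-r(W,W')\big]\le\frac B2\E\|\hat x(W,W')-\hat x(W)\|^2.
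\end{equation}

We first record that a little extra information does not help at a continuity point.

\begin{proposition}\label{prop:advice}
For any $W$ defined jointly with $(\theta,\bY)$ and any integer $s\ge1$,
\[
R(n)-r(\bY,W)\le \frac{I(\theta;W\mid\bY)}s+R(n)-R(n+s).
\]
\end{proposition}

\begin{proof}
Let $\bY^+$ consist of $s$ fresh samples. Then
\[
s\,r(\bY,W)\ge I(\theta;\bY^+\mid\bY,W)\ge I(\theta;\bY^+\mid\bY)-I(\theta;W\mid\bY),
\]
and $I(\theta;\bY^+\mid\bY)\ge sR(n+s)$.
\end{proof}

Suppose that $v\to0$. Let $\bar m_\theta=\E[m\mid\theta]$ and choose $K\to\infty$ with $Kv\to0$. We describe $\theta$ by
\[
U=\sqrt{KL}\,\bar m_\theta+Z,
\]
where $Z$ is an independent standard Gaussian vector in the span of the $x_\theta$. Since $m$ is a function of $\bY$, the Gaussian capacity bound gives $I(\theta;U\mid\bY)\le KLv/2=o(L)$. Hence $I(\theta;U)\le I(n)+o(L)=O(L)$.

Let $u=\E[\bar m_\theta\mid U]$. The I-MMSE relation \cite{GSV05} states that the derivative of the mutual information in the SNR is half the MMSE. The MMSE is nonincreasing, so $I(\theta;U)\ge\frac{KL}2\E\|\bar m_\theta-u\|^2$. It follows that $\E\|u-m\|^2\to0$.

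Put $g=\hat f(\bY)$ and $g'=1+\sqrt{L/n}\,u$. Both are mixtures of the $f_\theta$, and
\[
\kl{f_\theta}{g'}-\kl{f_\theta}{g}=\int(f_\theta-g)\log\frac g{g'}\,d\mu+\kl g{g'}\le B\|f_\theta-g\|\|g-g'\|+\frac B2\|g-g'\|^2.
\]
The right side has expectation $o(L/n)$. As $g'$ is a function of $U$, we get $r(U)\le R(n)+o(L/n)$.

Proposition~\ref{prop:advice} with $s=\lceil\delta n\rceil$ and $\delta\to0$ shows that
\begin{equation}\label{eq:advice}
I(\theta;U\mid\bY)=o(L)\quad\Longrightarrow\quad r(\bY,U)\ge R(n)-o(L/n).
\end{equation}
Every term of the sum in \eqref{eq:chain} is therefore at least $r(U)-o(L/n)$. This gives $I(n)\ge J(n)-o(L)$.

Conversely, suppose that $I(\theta;U)+n\,r(U)\le I(n)+o(L)$ for some $U$. By \eqref{eq:chain},
\[
I(\theta;U\mid\bY)+\sum_{j<n}\big[r(U)-r(U,Y^j)\big]=o(L),
\]
and all terms are nonnegative. Those with $j\ge\lfloor(1-\delta)n\rfloor$ give $r(U)\le R(\lfloor(1-\delta)n\rfloor)+o(L/n)$. Letting $\delta\to0$, we get $r(U)\le R(n)+o(L/n)$. By \eqref{eq:advice} and \eqref{eq:pyth}, both $\hat x(U)$ and $m$ are within $o(1)$ of $\hat x(\bY,U)$ in mean square. They are independent given $\theta$, so $v\le\E\|m-\hat x(U)\|^2\to0$. \qed

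\section{Proof of Theorem \ref{thm:thin}: Variance requires a low-dimensional projection}\label{sec:thin}

We show that any variance of $m$ is already visible in its linear response to one sample. Bayes' rule confines this response to $O(L)$ directions. Thinness leaves only $e^{o(L)}$ possible values in those directions, and a coupling argument shows that the noise cannot choose among so few values.

\subsection{Stability under resampling}

Let $n$ be a continuity point. Fix $\delta\in(0,1/2)$ and a set $\Lambda\subset[n]$. Let $\Gamma_\theta$ be the law of the following triple $(\bY,\bY',\cE)$. Draw $\bY\sim P_\theta^{\otimes n}$, put each $i\in\Lambda$ in $\cE$ independently with probability $\delta$, and obtain $\bY'$ by redrawing the coordinates in $\cE$ from $P_\theta$.

\begin{proposition}\label{prop:stable}
Suppose that $(\theta,\bY)$ and $(\theta,\bY')$ both have the law of $(\theta,Y^n)$, and that
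\[
\Delta:=\E\,\kl{\mathrm{Law}(\bY,\bY',\cE\mid\theta)}{\Gamma_\theta}=o(L).
\]
Then $\limsup_N\E\|m(\bY)-m(\bY')\|^2\le\kappa(\delta):=C(\sqrt\delta+\omega(\sqrt\delta))$.
\end{proposition}

\begin{proof}
Compare the law of $(\bY',\cE)$ given $(\theta,\bY)$ with the kernel that chooses $\cE$ as above and redraws from $\mu$. That kernel does not depend on $\theta$, so
\[
I(\theta;\bY'\mid\bY)\le\Delta+\E\sum_{i\in\cE}\log f_\theta(Y_i').
\]
Under $\Gamma_\theta$, the mean of $\prod_{i\in\cE}f_\theta(Y_i')$ is $(1+\delta\|f_\theta-1\|^2)^{|\Lambda|}\le e^{\delta B^2L}$. The Donsker--Varadhan inequality therefore gives $I(\theta;\bY'\mid\bY)\le2\Delta+\delta B^2L$. Proposition~\ref{prop:advice} with $s=\lceil\sqrt\delta\,n\rceil$ and \eqref{eq:pyth} yield
\[
\limsup_N\E\|\hat x(\bY,\bY')-m(\bY)\|^2\le2B\big(B^2\sqrt\delta+\omega(\sqrt\delta)\big).
\]
The hypotheses are symmetric in $\bY$ and $\bY'$, so the same bound holds for $m(\bY')$.
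\end{proof}

\subsection{Thinness implies the formula}

Assume (a), and suppose that (b) fails at some $\beta_0$, with a gap $cL$ along a subsequence. The functions $\beta\mapsto I(\beta n)/L$ and $\beta\mapsto J(\beta n)/L$, extended by linear interpolation, are concave and uniformly Lipschitz. Pass to a further subsequence on which the first converges. Its limit is differentiable at some $\beta$ close enough to $\beta_0$ that a gap $cL/2$ remains. By concavity, $\lfloor\beta n\rfloor$ is a continuity point, and we rename it $n$. By Theorem~\ref{thm:var}, it suffices to prove that $v\to0$.

\paragraph{Step 1: reduction to the linear response.}
Given $\theta$, let $m=\sum_{A\subset[n]}m_A$ be the Hoeffding decomposition, and put $v_j=\sum_{|A|=j}\E\|m_A\|^2$. Then $v=\sum_{j\ge1}v_j$. Under $\Gamma_\theta$ itself, with $\Lambda=[n]$,
\[
\E\|m(\bY)-m(\bY')\|^2=2\sum_j\big(1-(1-\delta)^j\big)v_j\ge\sum_{j\ge1/\delta}v_j.
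\]
By Proposition~\ref{prop:stable}, it remains to show that $v_j\to0$ for each fixed $j\ge1$.

Let $h=\lfloor n/2\rfloor$ and $G=(\theta,Y^h)$, and define
\[
g(y)=\E[m\mid G,Y_n=y]-\E[m\mid G].
\]
Then $g(Y_n)=\sum_{A\subset[h]}m_{A\cup\{n\}}$. Since $m$ is symmetric in the samples,
\[
n\,\E\|g(Y_n)\|^2=\sum_{j\ge1}\frac{n\binom h{j-1}}{\binom nj}\,v_j.
\]
The $j$th coefficient tends to $j2^{1-j}>0$. So we need only prove that $n\,\E\|g(Y_n)\|^2\to0$.

Given $G$, the vectors $g(Y_i)$ for $i>h$ are orthogonal components of $m$. Hence, for any orthogonal projection $\Pi$ determined by $G$,
\begin{equation}\label{eq:bessel}
n\,\E\big[\|\Pi g(Y_n)\|^2\mid G\big]\le2\Var(\Pi m\mid G)\le2B^2,
\end{equation}
where $\Var$ is the trace of the covariance. In particular, the operator $n\,\E[g(Y_n)\otimes g(Y_n)\mid G]$ has trace at most $2B^2$. Fix $K$, and let $\Pi$ project onto its top $\lfloor KL\rfloor$ eigenvectors, or onto its range if that is smaller. The remaining eigenvalues are at most $2B^2/(KL)$.

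\paragraph{Step 2: the remaining directions.}
Let $\nu$ be the posterior given $Y^{n-1}$ and let $\hat f=\hat f(Y^{n-1})$. Bayes' rule reads $m=\sum_{\theta'}\nu(\theta')x_{\theta'}f_{\theta'}(Y_n)/\hat f(Y_n)$. Since $g(Y_n)$ has mean zero given $(\theta,Y^{n-1})$,
\[
\E\|\Pi^\perp g(Y_n)\|^2=\E\langle m,\Pi^\perp g(Y_n)\rangle
=\E\sum_{\theta'}\nu(\theta')\Big(\frac{f_{\theta'}(Y_n)}{\hat f(Y_n)}-1\Big)\langle x_{\theta'},\Pi^\perp g(Y_n)\rangle.
\]
Given $(\theta,Y^{n-1})$, the factor in parentheses has second moment at most $CL/n$. By the eigenvalue bound, the inner product has second moment at most $C/(KLn)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:tail}
n\,\E\|\Pi^\perp g(Y_n)\|^2\le C/\sqrt K.
\end{equation}

\paragraph{Step 3: the top directions.}
Fix $\ep>0$. By thinness, $\{\Pi x_\theta\}$ has an $\ep$-net of size $e^{o(L)}$, uniformly in $G$. By Maurey's sampling argument, every point of its convex hull is within $\ep$ of an average of $\lceil B^2/\ep^2\rceil$ of its elements. So the convex hull has a $2\ep$-net of size $e^{o(L)}$. Let $\zeta(\bY)$ be the point of this net nearest to $\Pi m(\bY)$.

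Condition on $G$, and draw two \emph{independent} values $z,z'$ from the law of $\zeta(\bY)$. Let $Q_z$ be the law of $(Y_{h+1},\dots,Y_n)$ given $\zeta(\bY)=z$. Its divergence from $P_\theta^{\otimes(n-h)}$ is $-\log\mathbb P(\zeta=z\mid G)$. Couple $Q_z$ and $Q_{z'}$ by Lemma~\ref{lem:coupling}, and prepend $Y^h$ to both samples.

This produces a triple $(\bY,\bY',\cE)$ in which both samples have the correct law, while $\zeta(\bY)$ and $\zeta(\bY')$ are independent given $G$. Take $\Lambda=\{h+1,\dots,n\}$. By convexity of the divergence,
\[
\Delta\le2C_\delta H(\zeta(\bY)\mid G)=o(L).
\]
Proposition~\ref{prop:stable} applies, and so
\[
2\,\E\Var(\zeta(\bY)\mid G)=\E\|\zeta(\bY)-\zeta(\bY')\|^2\le C\big(\ep^2+\kappa(\delta)\big)+o(1).
\]
Since $\|\zeta(\bY)-\Pi m\|\le2\ep$ and $\ep,\delta$ are arbitrary, $\E\Var(\Pi m\mid G)\to0$. With \eqref{eq:bessel} and \eqref{eq:tail}, this gives $\limsup_N n\,\E\|g(Y_n)\|^2\le C/\sqrt K$. Letting $K\to\infty$ proves (b).

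\subsection{The formula implies thinness}

Suppose that (a) fails. Then there are constants $c,K,\ep>0$ and, along a subsequence, a projection $\Pi$ of rank at most $KL$ and a set $F\subset\Theta$ with $|F|\ge e^{cL}$, such that the points $\Pi x_\theta$, $\theta\in F$, are $\ep$-separated.

Let $a=c/(2B^2)$. Among all laws $\nu$ on $F$, let $\pi$ maximize
\[
aL\,\|\E_\nu x_\theta\|^2-\kl\nu{\mathrm{Unif}(F)}.
\]
Write $\bar x=\E_\pi x_\theta$ and $\bar f=\E_\pi f_\theta$. Comparing $\pi$ with the posterior given $U$ and averaging, and then using \eqref{eq:pyth}, we obtain
\[
I(\theta;U)\ge aL\,\E\|\hat x(U)-\bar x\|^2\ge\frac{2an}B\big(R(0)-r(U)\big).
\]
Hence $J(n')=n'R(0)$ for $n'=\lfloor2an/B\rfloor$.

Comparing $\pi$ with the uniform law gives $\kl\pi{\mathrm{Unif}(F)}\le cL/2$, so $H(\pi)\ge\frac12\log|F|$. For large $N$, no atom of $\pi$ can then exceed $2/3$. Two independent draws from $\pi$ thus differ with probability at least $1/3$, and $\E\|\Pi(x_\theta-\bar x)\|^2\ge\ep^2/6$.

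A linear estimator recovers part of this variance. Let $(e_\ell)$ be an orthonormal basis of the range of $\Pi$, let $j=\lfloor n'/2\rfloor$, and put
\[
\xi=\sqrt{\frac nL}\sum_\ell\Big(\frac1j\sum_{i\le j}e_\ell(Y_i)-\langle e_\ell,\bar f\rangle\Big)e_\ell.
\]
Then $\E[\xi\mid\theta]=\Pi(x_\theta-\bar x)$ and $\E\|\xi\|^2\le4B^2+KBn/j=O(1)$. Moreover,
\[
\ep^2/6\le\E\langle\xi,x_\theta-\bar x\rangle=\E\langle\xi,\hat x(Y^j)-\bar x\rangle.
\]
By Cauchy--Schwarz and \eqref{eq:pyth}, $R(j)\le R(0)-\Omega(L/n)$. Therefore $I(n')\le n'R(0)-\Omega(L)=J(n')-\Omega(L)$, and (b) fails. \qed

\section{Conclusion}

For bounded experiments and Gaussian additive models, the two-part bound can fail only through a projection whose dimension and metric entropy are both comparable to the information. Dense spiked models have such projections. Sparse symmetric models do not, which explains why their thresholds share one form.

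Two questions remain. First, the tail condition \eqref{eq:tame} forces each sample to carry bounded information. This excludes regression at diverging signal-to-noise ratio, and the example after Theorem~\ref{thm:aon} shows that an extension needs a new hypothesis. Second, our results are information-theoretic. It would be interesting to know whether sparsity and symmetry also force a sharp threshold for efficient estimators.

\appendix
\section{Omitted proofs}

\begin{proof}[Proof of Corollary~\ref{cor:sdpi}]
The sequence $R(j)$ is nonincreasing and $\sum_jR(j)\le H(\theta)=n^*R(0)$. So the stated step behavior is equivalent to $I(n)=L-o(L)$. By Theorem~\ref{thm:thin}, this is equivalent to $J(n)\ge L-o(L)$. Now substitute $r(U)=I(\theta;Y_1)-I(U;Y_1)$ in \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Say $T\subset\mathbb R^D$. Let $\mu$ be uniform on $\{\pm1\}^D$, and for $n\ge4LD$ put $f_x(y)=1+\sqrt{L/n}\,\langle x,y\rangle$. This experiment is bounded with $B=2$, and its set $\{x_\theta\}$ is isometric to $T$.

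Keep $N$ fixed and let $n\to\infty$. By Taylor's theorem, $n\,r(U)\to\frac L2\E\|X-\E[X\mid U]\|^2$, uniformly in $U$ and the prior. By the central limit theorem, the log-likelihood vector of $\lfloor\beta n\rfloor$ samples converges in law, under each $x\in T$, to that of $\sqrt{\beta L}\,x+Z$. The entropy of the posterior is a bounded continuous function of this vector and the prior. Hence $I(\lfloor\beta n\rfloor)\to I(X;\sqrt{\beta L}X+Z)$ uniformly in the prior and, by monotonicity, locally uniformly in $\beta$. The first claim follows from Theorem~\ref{thm:thin} by choosing $n$ large enough for each $N$.

By the I-MMSE relation, the MMSE drops from $1$ to $0$ at $2\log M$ exactly when the mutual information there is $(1-o(1))\log M$. The second claim follows by inserting $\lambda=2\log M$ in the formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Suppose that, along a subsequence, $\Pi$ has rank $D\le KL$ and the points $\Pi x_\theta$, $\theta\in F$, are $\ep$-separated with $|F|\ge e^{2cL}$. The \emph{type} of $\theta$ records how often each letter occurs in it. There are at most $(k+1)^{|\cA|}$ types, and a uniformly random $\alpha\in\cA^p$ agrees with $\theta$ on its support with probability $|\cA|^{-k}$. Since $k=o(L)$, we may pass to a subfamily with $|F|\ge e^{cL}$ whose members have one type and agree with one $\alpha$.

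Apply Lemma~\ref{lem:core} to the counting measure on $F$, with $t=cL/(4B^2)$. We obtain a set $A$ contained in at least $e^{cL/2}\ge2$ of the supports. For $S$ uniform among these, $z=x_S-x_A$ and an independent copy $z'$ satisfy $\log\E e^{t\langle z,z'\rangle}=o(L)$. Separation gives $\E\|\Pi z\|^2\ge\ep^2/4$.

Let $Z$ be standard Gaussian in a finite-dimensional space containing the $x_\theta$ and the range of $\Pi$. The bound $\mathrm D\le\log(1+\chi^2)$ gives
\[
\kl{\mathrm{Law}(\sqrt t\,z+Z)}{\mathrm{Law}(Z)}\le\log\E e^{t\langle z,z'\rangle}=o(L).
\]
On the other hand, apply the Donsker--Varadhan inequality to $y\mapsto\frac s2\|\Pi y\|^2$ with $0<s\le1/2$. It bounds the same divergence from below by
\[
\frac s2\Big(D+\frac{t\ep^2}4\Big)+\frac D2\log(1-s)\ge\frac{st\ep^2}8-\frac{KLs^2}2.
\]
This is $\Omega(L)$ for a small constant $s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
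In the binary case, symmetry shows that $\kl{P_S}{P_A}$ is the information in one sample under the uniform prior on the supersets of $A$. Lemma~\ref{lem:trunc} therefore changes every quantity in the statement by at most $\ep L$, and we may assume that the experiment is bounded. The first claim then follows from Proposition~\ref{prop:thin} and Theorem~\ref{thm:thin}.

Let $\Phi$ be the expectation in \eqref{eq:formula}, and let $A=A(S)$ be a minimizer. Since $\sum_A\pi[A]=2^k$, we have $H(A)\le\E\log(2^k/\pi[A])$. Also $r(A)\le\E\,\kl{P_S}{P_A}$. Hence $J(n)\le\Phi+k\log2$.

For the reverse inequality, fix $U$ and $\ep>0$, and let $t=\ep L$. We decompose the posterior given $U$ by peeling, as in \cite{KZ24}. While the remaining mass is at least $\ep$, apply Lemma~\ref{lem:core} to the remaining measure and remove all supersets of the resulting set $A$. These form one part. Each part has mass at least $\ep e^{-2tB^2}$. To the final remainder, which has mass less than $\ep$, assign $A=\emptyset$.

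Let $U'$ consist of $U$ and the part containing $S$. It determines a set $A\subset S$, and the posterior given $U'$ is supported on the supersets of $A$. Thus
\[
\E\log\frac1{\pi[A]}\le I(S;U')\le I(S;U)+2\ep B^2L+\log(2/\ep).
\]
On every part but the remainder, Lemma~\ref{lem:core} and Jensen's inequality give $\|\hat x(U')-x_A\|^2\le(k\log2)/t+\gamma=o(1)$. By \eqref{eq:compare},
\[
n\,\E\,\kl{P_S}{P_A}=n\,r(U')+n\,\E\,\kl{\hat f(U')}{P_A}\le n\,r(U)+C\ep L+o(L).
\]
Adding the two displays gives $\Phi\le J(n)+C\ep L+o(L)$. Now let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aon}]
Let $L=\log\binom pk$, so that $k=o(L)$. Condition \eqref{eq:tame} gives $\varphi\le\kl{P_S}\mu\le\log b+\varphi/2$ for some constant $b$. Hence $\varphi=O(1)$, and the experiment is tame for every $n$ of order $n^*$.

\emph{The mutual information.} If $|A|=a$, then $\log(1/\pi[A])\ge a\log(p/k)\ge\frac akL-k$. Lemma~\ref{lem:convex} gives $\kl{P_S}{P_A}\ge(1-\frac ak)\varphi$. Theorem~\ref{thm:formula} and the trivial upper bound now yield
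\begin{equation}\label{eq:min}
I(n)=\min\{n\varphi,L\}+o(L).
\end{equation}
From here on let $n=\lfloor\beta n^*\rfloor$.

\emph{The case $\beta>1$.} By \eqref{eq:min} and concavity, $R(n)=o(\varphi)$. Let $h(S,S')=\|\sqrt{f_S}-\sqrt{f_{S'}}\|$, which depends only on the distance $|S\setminus S'|$. If $S'$ is drawn from the posterior, then $\E h(S,S')^2\le4R(n)=o(\varphi)$.

Let $h_*$ be the largest value of $h$. Apply Lemma~\ref{lem:trunc} with $\ep$ so small that a truncated sample has information at least $\varphi/2$. By symmetry the constant $c_S$ in that lemma does not depend on $S$, so $\|\tilde f_S-\tilde f_{S'}\|\le2\sqrt b\,h_*$. Then \eqref{eq:compare} gives $h_*^2=\Omega(\varphi)$.

Now let $\eta>0$ and $\eta k\le\ell\le k$. Two $k$-sets at distance at most $\ell$ are both at distance exactly $\ell$ from a third: keep $k-\ell$ of their common elements and add $\ell$ new ones. Any two $k$-sets are therefore joined by at most $2\lceil1/\eta\rceil$ steps of distance exactly $\ell$. By the triangle inequality, $h(S,S')\ge h_*/(2\lceil1/\eta\rceil)$ whenever $|S\setminus S'|\ge\eta k$. This event thus has probability $o(1)$, and the MMSE, which equals $\E|S\setminus S'|/k$, tends to $0$.

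\emph{The case $\beta<1$.} Let $s=(1-\beta)\varphi$, and consider auxiliary samples $W_i=\sqrt s\,X+Z_i$ with the standard Gaussian reference measure. Given $S$, their log-likelihood ratio has law $\mathcal N(s/2,s)$. The tail integral in \eqref{eq:tame} for these samples is therefore at most $(s+s^2/4)/\log b$. With $X'$ an independent copy of $X$,
\[
\frac s2\ge I(S;W_1)\ge\frac s2-\log\E e^{s\langle X,X'\rangle}\ge\frac s2-(e^s-1)\frac kp=\frac s2-o(\varphi).
\]

Form a new experiment in which an observed fair coin decides whether a sample is original or auxiliary. It is symmetric and satisfies \eqref{eq:tame}. Since $n\varphi+ns/2\le\frac12\beta(3-\beta)L<L$, formula \eqref{eq:min} shows that $2n$ of its samples have information $n\varphi+ns/2-o(L)$. The number of samples of each kind differs from $n$ by $O(\sqrt n)$ in mean, and each sample contributes at most $\varphi$. Hence
\[
n\varphi+\frac{ns}2-o(L)\le I(S;Y^n)+I(S;W^n\mid Y^n)\le n\varphi+\frac{ns}2\,\E\|X-\E[X\mid Y^n]\|^2.
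\]
As $ns=\Omega(L)$, the MMSE tends to $1$.
\end{proof}

\begin{proof}[Verification of the examples in Section~\ref{sec:app}]
For the first two rows of the table, let $\mu$ be standard Gaussian. For the last two, let $\mu$ be the product of the laws of the design and of $y$. In each row the law of $f_S$ under $\mu$ does not depend on $N$, and $\kl{P_S}\mu$ is the listed constant.

Under $\mu$, the densities of $M=\lfloor p/k\rfloor$ disjoint sets are i.i.d.\ with mean one, conditionally on $y$ where it is present. Let $\bar f_M$ be their average. By convexity, $\kl{P_\emptyset}\mu\le\E_\mu[\bar f_M\log\bar f_M]$, and this tends to $0$ by the law of large numbers and uniform integrability. Since $\varphi=\kl{P_S}\mu-\kl{P_\emptyset}\mu$, the table and \eqref{eq:tame} follow.

For \eqref{eq:tensor}, take $n=L=\lfloor\lambda\rfloor$. Let $S,S'$ be independent uniform supersets of $A$, and put $z_S=k^{-d/2}(\mathbf 1_S^{\otimes d}-\mathbf 1_A^{\otimes d})$. Then $\|z_S\|^2=1-(|A|/k)^d$, while $\langle z_S,z_{S'}\rangle$ lies in $[0,1]$ and has mean at most $dk/p$. As for $W_1$ above, $\kl{P_S}{P_A}=\frac12\|z_S\|^2-O(dk/p)$.

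Finally, consider the Bernoulli--Rademacher prior of \cite{NZ20}. Attach independent uniform signs to all $p$ coordinates. Conditioning on the signs cannot increase the information about the signal, and it returns the binary model. The entropy of the signal is $L+O(k)$, where now $L=\log\binom pk$. So the information is again $\min\{\lambda/2,L\}+o(L)$, and the I-MMSE relation gives the all-or-nothing phenomenon for the tensor.
\end{proof}

\section{Additional lemmas}

Let $\psi(t)=t\log t-t+1\ge0$. The first lemma is an entropic form of reverse hypercontractivity \cite{MOS13,LCCV17}, whose use in place of the blowing-up lemma goes back to \cite{LHV18}. We give a direct proof, using Marton's tensorization argument \cite{Mar86}.

\begin{lemma}\label{lem:coupling}
For $\delta\in(0,1/2)$ there is a constant $C_\delta$ with the following property. Let $\Gamma$ be the law of $(\bY,\bY',\cE)$, where $\bY\sim P^{\otimes s}$ and $\bY'$ is obtained by redrawing a set $\cE$ of coordinates, each chosen independently with probability $\delta$. For any laws $Q,Q'$ there is a law $\Gamma'$ for this triple with $\bY\sim Q$, $\bY'\sim Q'$ and
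\[
\kl{\Gamma'}\Gamma\le C_\delta\big(\kl Q{P^{\otimes s}}+\kl{Q'}{P^{\otimes s}}\big).
\]
\end{lemma}

\begin{proof}
First let $s=1$. We may assume that $Q,Q'$ have densities $a,a'$ relative to $P$. Put $c=\min\{1-\delta,a,a'\}$ and $\rho=1-\int c\,dP\ge\delta$. Define $\Gamma'$ to be the measure $c\,dP$ on the diagonal when $\cE=\emptyset$, and the measure $\rho^{-1}(a-c)\,dP\otimes(a'-c)\,dP$ when $\cE=\{1\}$. The marginals are correct, and a direct computation gives
\[
\kl{\Gamma'}\Gamma=\int\Big[(1-\delta)\psi\Big(\frac c{1-\delta}\Big)+\delta\psi\Big(\frac{a-c}\delta\Big)+\delta\psi\Big(\frac{a'-c}\delta\Big)\Big]dP-\delta\psi\Big(\frac\rho\delta\Big).
\]
The integrand is at most $C_\delta(\psi(a)+\psi(a'))$. Indeed, near $(a,a')=(1,1)$ we have $c=1-\delta$, and the integrand is $O_\delta((a-1)^2+(a'-1)^2)$. Away from this point, $\psi(a)+\psi(a')$ is bounded below by a positive constant and the integrand is $O_\delta(1+\psi(a)+\psi(a'))$.

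For general $s$, generate the coordinates in order. At step $i$, apply this construction to the conditional laws $Q(\cdot\mid Y_1,\dots,Y_{i-1})$ and $Q'(\cdot\mid Y'_1,\dots,Y'_{i-1})$. The chain rule for the three divergences gives the claim.
\end{proof}

\begin{lemma}\label{lem:trunc}
Consider a tame experiment and let $\ep>0$. There are constants $\eta,b$ such that the densities $\tilde f_\theta=(1-\eta)\min\{f_\theta,b\}+c_\theta$, with $c_\theta$ chosen to normalize them, form a bounded experiment. For large $N$, every prior, every $s$ and every $W$,
\[
|I(s)-\tilde I(s)|\le\ep sL/n,\qquad|r(W)-\tilde r(W)|\le\ep L/n.
\]
If the original experiment is symmetric, so is the new one.
\end{lemma}

\begin{proof}
Take $b\ge e$ and let $\tau=\max_\theta\int_{f_\theta>b}f_\theta\log f_\theta\,d\mu$, so that $P_\theta(f_\theta>b)\le\tau$. Given $Y\sim P_\theta$, set $\tilde Y=Y$ with probability $(1-\eta)\min\{1,b/f_\theta(Y)\}$, and otherwise draw $\tilde Y$ from $\mu$. Then $\tilde Y$ has density $\tilde f_\theta$, and $\eta\le c_\theta\le\min\{1,\eta+\tau\}$. Let $M_\theta$ be the law of $(Y,\tilde Y)$, and let $M_0$ be the same law for $f\equiv1$. The two retention probabilities differ only where $f_\theta>b$, so
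\[
\kl{M_\theta}{M_0}\le\kl{P_\theta}\mu+\tau\log(1/\eta).
\]
By data processing and \eqref{eq:compare}, the new experiment is bounded.

Next we claim that $\psi(1+(1-\eta)u)\ge\psi(\eta)\psi(1+u)$ for all $u\ge-1$. For $u<0$ we have $\psi(1+u)=\sum_{j\ge2}|u|^j/(j(j-1))$. The ratio $\psi(1+(1-\eta)u)/\psi(1+u)$ is thus a weighted average of the numbers $(1-\eta)^j$, $j\ge2$, and it is smallest at $u=-1$. For $u>0$, the identity $\psi(1+u)=u^2\int_0^1\frac{1-t}{1+tu}\,dt$ shows that the ratio is at least $(1-\eta)^2\ge\psi(\eta)$.

On $\{f_\theta\le b\}$ we have $\tilde f_\theta=1+(1-\eta)(f_\theta-1)+(c_\theta-\eta)$. The claim and the bound $\psi'\ge\log\eta$ on $[\eta,\infty)$ give
\[
\kl{\tilde P_\theta}\mu\ge\psi(\eta)\big(\kl{P_\theta}\mu-\tau\big)-\tau\log(1/\eta).
\]
Choose $\eta$ small and then $b$ large. As $\psi(0)=1$, the divergence $\kl{M_\theta}{M_0}$ then exceeds each of its two marginal divergences by at most $\ep L/n$. By the chain rule, the laws of $\tilde Y$ given $Y$ and of $Y$ given $\tilde Y$ are within average divergence $\ep L/n$ of kernels that do not depend on $\theta$. Hence $I(\theta;\tilde Y^s\mid Y^s,W)$ and $I(\theta;Y^s\mid\tilde Y^s,W)$ are at most $\ep sL/n$ for $s$ fresh pairs. Both inequalities follow.
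\end{proof}

For the next lemma, consider a bounded symmetric experiment with $p\ge2k$. Fix a type and $\alpha\in\cA^p$. Let $\Theta_\alpha$ be the set of vectors of that type that agree with $\alpha$ on their supports, and identify them with their supports. If $A$ lies in some member of $\Theta_\alpha$, let $x_A$ be the average of $x_S$ over the members $S\supset A$. The choice of $A$ below is a weighted version of the spread argument of \cite{ALWZ21}.

\begin{lemma}\label{lem:core}
Let $\gamma=2B^2/\lfloor p/(2k)\rfloor$. For every $t>0$ and every nonzero finite measure $\rho$ on $\Theta_\alpha$, there is a set $A$ with $\rho[A]\ge e^{-2tB^2}\rho[\emptyset]$ such that
\[
\log\E\exp\big(t\langle x_S-x_A,x_{S'}-x_A\rangle\big)\le k\log2+t\gamma,
\]
where $S,S'$ are drawn independently from $\rho$ conditioned on containing $A$.
\end{lemma}

\begin{proof}
Define $w(A)=\langle x_\theta,x_{\theta'}\rangle$, where $\theta,\theta'\in\Theta$ have the given type, have supports meeting exactly in $A$, and equal $\alpha$ on $A$. By symmetry, $w(A)$ is well defined and depends only on the type of $\alpha|_A$. Also $|w|\le B^2$, and $\langle x_S,x_{S'}\rangle=w(S\cap S')$ on $\Theta_\alpha$.

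We first show that $w$ is almost monotone. Let $A\subset A'$ and $M=\lfloor p/(2k)\rfloor$. Extend $\alpha|_A$ in two ways to a vector with the type of $\alpha|_{A'}$. Extend each of these in $M$ ways to a vector of the full type. We can use new coordinates for every extension, since $2Mk\le p$. Let $u_1,u_2$ be the averages of $x_\theta$ over the two groups of $M$ vectors. Then $\|u_1\|=\|u_2\|$, and
\[
w(A)=\langle u_1,u_2\rangle\le\|u_1\|^2\le w(A')+2B^2/M=w(A')+\gamma.
\]

Now $\|x_A\|^2$ is an average of values $w(A')$ with $A'\supset A$, so it is at least $w(A)-\gamma$. The permutations that preserve $\alpha$ and fix $A$ act transitively on the members containing $A$. Hence $\langle x_S,x_A\rangle=\|x_A\|^2$ for each such member, and
\[
\langle x_S-x_A,x_{S'}-x_A\rangle\le w(S\cap S')-w(A)+\gamma\qquad\text{whenever }A\subset S\cap S'.
\]

Choose $A$ to maximize $\rho[A]e^{tw(A)}$. Comparison with $\emptyset$ gives the bound on $\rho[A]$. For $A\subset A'\subset S$, maximality gives
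\[
\mathbb P(S\cap S'=A'\mid S)\le\rho[A']/\rho[A]\le e^{-t(w(A')-w(A))}.
\]
Summing over the at most $2^k$ sets $A'$ proves the lemma.
\end{proof}

The last lemma is a special case of an entropy inequality in \cite{CGM21}.

\begin{lemma}\label{lem:convex}
In a binary symmetric experiment, $\kl{P_S}{P_A}\ge(1-|A|/k)\,\varphi$ for all $A\subset S$, where $\varphi=I(S;Y_1)$ under the uniform prior.
\end{lemma}

\begin{proof}
List a uniform $S$ in random order $s_1,\dots,s_k$, and put $d_j=I(s_j;Y_1\mid s_1,\dots,s_{j-1})$. Then $\varphi=\sum_jd_j$ and, by symmetry, $\kl{P_S}{P_A}=\sum_{j>|A|}d_j$. It suffices to show that $d_{j+1}\ge d_j$.

Given $s_1,\dots,s_{j-1}$, the pair $(s_j,s_{j+1})$ has the uniform law $u_2$ on ordered pairs of distinct elements of a set of size $M=p-j+1$. Given $Y_1$ as well, it has a symmetric law $\nu_2$. Write $u_1,\nu_1$ for the marginals. Then
\[
\kl{\nu_2}{u_2}-2\kl{\nu_1}{u_1}=\kl{\nu_2}{\nu_1\otimes\nu_1}+\log(1-1/M)\ge0,
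\]
because $\nu_1\otimes\nu_1$ gives mass at most $1-1/M$ to distinct pairs. Averaging yields $d_j+d_{j+1}\ge2d_j$.
\end{proof}

\end{document}
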